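# A Subexponential One-to-Two-Player Lift for Solving Games on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study turn-based zero-sum games on finite graphs, deterministic or stochastic, with arbitrary preference relations. One-to-two-player lifts show that simple optimal strategies exist in two-player games as soon as they exist in the one-player games of both players. We show that the ability to *compute* such strategies lifts as well, at subexponential cost. First, for every positionally determined preference relation, a game with $n$ choice states can be solved in expected time $2^{O(\sqrt n\log n)}$, up to a polynomial factor, with an oracle that compares one-player values. This answers, in the one-player oracle model, a question of Kozachinskiy, who obtained a subexponential bound for continuous payoffs on deterministic graphs. Second, the result extends to arena-independent finite memory. Third, with an oracle that only evaluates ultimately periodic plays, exponentially many queries are needed.

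## 1. Introduction

Games on graphs are a standard model for the synthesis of reactive controllers. Two players move a token through a finite *arena*, possibly subject to random transitions, and have opposite preferences over the colors seen along the way. Player 1 stands for the controller and player 2 for a hostile environment. Building the best controller then amounts to computing an optimal strategy.

**Positional strategies.** For many objectives, both players can play optimally with *positional* strategies, which attach one fixed action to each state. Gimbert and Zielonka proved that it is enough to check this in the one-player games of each player, both in the deterministic case [GZ05] and in the stochastic case [GZ09]. This *one-to-two-player lift* was extended to *arena-independent finite memory* (AIFM), where one memory structure serves in all arenas. The extension is due to Bouyer, Le Roux, Oualhadj, Randour and Vandenhove for deterministic games [BLORV22], and to Bouyer, Oualhadj, Randour and Vandenhove for stochastic games [BORV23]. These are existence theorems. The underlying induction branches at every choice, and takes exponential time when read as an algorithm.

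**The cost of synthesis.** For classical payoffs, randomized subexponential algorithms follow from the pivoting rules of Kalai [Kal92] and of Matoušek, Sharir and Welzl [MSW96]; see [Lud95, BV05, Hal07, Zwi26]. Kozachinskiy [Koz23, Theorem 8.2] extended this approach to all *continuous* positionally determined payoffs on deterministic graphs. With $n$ states, $m$ edges, and an oracle on ultimately periodic plays, his algorithm takes expected time $e^{O(\log m+\sqrt{n\log m})}$. In his concluding discussion, he asks whether such a subexponential bound holds for *all* positionally determined payoffs. To our knowledge, only exponential bounds have been published in that generality.

The difficulty comes from ties. Pivoting requires a ranking of strategies in which every non-optimal strategy admits a local improvement. For a general payoff, all strategies but one may have the same outcome from every state (Section 5.1).

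**Contributions.** We assume access to an oracle that compares the values of one-player games. We prove the following.

- For every positionally determined preference relation, on deterministic or on stochastic arenas, an equilibrium can be computed in expected time $2^{O(\sqrt n\log n)}$ times a polynomial in the size of the arena. The same holds for AIFM strategies, with $n$ counted in the product with the memory (Theorem 4.1). We assume neither continuity, nor prefix-independence, nor that the preference comes from a real payoff.
- The sets of actions that are maximal for a given one-player value have short descriptions (Theorem 3.6). We derive this from the lift itself, and it is what lets the algorithm cope with ties.
- The oracle of [Koz23] does not suffice once continuity is dropped (Proposition 5.1).

Our exponent exceeds the one known for continuous payoffs by a factor $\sqrt{\log n}$.

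**Proof technique.** The main tool is the *split* of [GZ09, BORV23], which copies an arena in order to remember the last decision taken at a state. We use it to prove a lift for games in which one player offers a menu of actions and the other picks from it. We then use a variant that moves the decisions of $k$ states into the remaining states. This enlarges the menus, and random sampling shrinks them again.

Several other ingredients have known sources. Determinacy of games with determined local interactions was studied in [BBL21]. Our elimination step is a block form of Fourier–Motzkin elimination, whose tropical version appears in [AFGKL14]. The sampling scheme is Clarkson's [Cla95], analyzed by the counting argument of [BEHW87]. Saturation is borrowed from the theory of universal graphs [CFGO22]. Balancing few recursive calls against exponential work on blocks of size $\sqrt n$ also occurs in [FH26].

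**Applicability.** Whenever one-player values can be compared in polynomial time, Theorem 4.1 gives a subexponential algorithm with no further analysis of the objective. It does not improve the bounds for the classical payoffs, where much faster algorithms have recently appeared. These include quasi-polynomial algorithms for stochastic mean-payoff and simple stochastic games [Ope26, SF26], and polynomial algorithms for mean-payoff games and $\ell_\infty$-contractions (see [Com26] and the work of OpenAI and Fearnley described there). Those algorithms rely on numerical value operators, which a general preference relation does not provide.

**Outline.** Section 2 fixes the model. Section 3 proves the lift for menu games and the counting theorem. Section 4 gives the algorithm, and Section 5 examines its hypotheses.

## 2. Preliminaries

Fix a set $C$ of colors.

**Arenas.** An *arena* $\mathcal A$ has a finite set of states, each owned by player $\mathcal P_1$ or player $\mathcal P_2$. Each state $s$ has a finite non-empty set $\mathrm{Act}(s)$ of actions, and these sets are pairwise disjoint. An action $a$ has a color $\mathrm{col}(a)\in C$ and a distribution $\delta(a)$ over successor states. The arena is *deterministic* if every $\delta(a)$ is a Dirac distribution.

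A *choice state* is a state with at least two actions. In a *one-player arena of $\mathcal P_i$*, all choice states belong to $\mathcal P_i$. An *initialized arena* $(\mathcal A,I)$ also has a set $I$ of initial states. We write $\|\mathcal A\|$ for the length of the description of $\mathcal A$.

**Strategies and preferences.** A strategy maps histories ending in a state of its player to distributions over the available actions. It is *pure* if it never randomizes, and *positional* if it is pure and depends only on the current state. The word "strategy" may be read as "pure strategy" throughout, provided this is done everywhere.

Two strategies and a starting state $s$ induce a distribution $\mathrm{out}_s(\sigma_1,\sigma_2)$ on $C^\omega$, the *outcome*. A *preference relation* $\sqsubseteq$ is a total preorder on outcomes, with strict part $\sqsubset$ and equivalence $\equiv$. Player $\mathcal P_1$ maximizes and $\mathcal P_2$ minimizes. With pure strategies and deterministic arenas, outcomes are infinite words, so this includes the payoffs of [Koz23].

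A pair $(\sigma_1,\sigma_2)$ is an *equilibrium* of $(\mathcal A,I)$ if, for all $s\in I$ and all $\sigma_1',\sigma_2'$,
$$\mathrm{out}_s(\sigma_1',\sigma_2)\sqsubseteq \mathrm{out}_s(\sigma_1,\sigma_2)\sqsubseteq \mathrm{out}_s(\sigma_1,\sigma_2').$$
In a one-player arena, a strategy is *optimal* if it gives its player a best outcome from every initial state.

**Memory.** A *memory skeleton* $\mathcal M$ is a deterministic automaton reading colors, in which each finite set of colors reaches finitely many states. A strategy is *based on* $\mathcal M$ if its move depends only on the current state of the arena and the current state of $\mathcal M$. The skeleton $\mathcal M_1\otimes\mathcal M_2$ runs two skeletons in parallel.

The *product* $(\mathcal A,I)\ltimes\mathcal M$ is the initialized arena whose states are the reachable pairs of an arena state and a memory state. Its initial states pair $I$ with the initial memory state, and each action updates the memory according to its color.

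**The one-player oracle.** A query consists of two one-player arenas, each belonging to either player and each with a starting state. The oracle tells whether the optimal outcome of the first is $\sqsubseteq$ that of the second. For a real payoff, this compares two one-player values. For a winning condition on deterministic arenas, it only requires deciding one-player games.

Running times include writing the queries. To *compute an outcome* means to produce a one-player arena and a starting state whose optimal outcome is equivalent to it. Outcomes given in this form can be compared by the oracle.

**Unfoldings.** Our algorithm never computes with colors or probabilities. It only copies them, in the following sense.

**Definition 2.1 (Unfolding).** An arena $U$, considered without owners, is an *unfolding* of $\mathcal A$ if there is a map $\pi$ from its states and actions to those of $\mathcal A$ such that, for each action $a\in\mathrm{Act}(s)$ of $U$:

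- $\pi(a)\in\mathrm{Act}(\pi(s))$ and $\mathrm{col}(\pi(a))=\mathrm{col}(a)$;
- $\pi$ maps the support of $\delta(a)$ bijectively to that of $\delta(\pi(a))$, preserving probabilities.

The *initial states* of $U$ are those in $\pi^{-1}(I)$.

Unfoldings compose, and deleting actions gives an unfolding. Until Section 4.5, we fix $\sqsubseteq$ and an initialized arena $(\mathcal A,I)$ with the following property.

> **(H)** In every unfolding of $\mathcal A$, each player, when given all the states, has a positional strategy that is optimal from all initial states.

If $\sqsubseteq$ is positionally determined on all stochastic arenas, then (H) holds for every $\mathcal A$. If it is so on all deterministic arenas, then (H) holds for every deterministic $\mathcal A$. Note that (H) is preserved by reversing $\sqsubseteq$.

## 3. Menu games and saturated boxes

In this section, we introduce a class of games that will be stable under the elimination of states. We prove the lift for this class and deduce the counting theorem.

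A *board* is an unfolding $U$ of $\mathcal A$ with a set $H$ of states, called *hubs*, that contains all its choice states. A *profile* $p$ chooses an action $p(v)$ at each hub $v$, and has an outcome $\mathrm{out}_s(p)$ from each state $s$. A *box* $Z$ consists of a non-empty set $Z_v\subseteq\mathrm{Act}(v)$ for each hub. We write $p\in Z$ if $p(v)\in Z_v$ for all $v$, and $U[Z]$ for the board with its hub actions restricted to $Z$.

For an initial state $s$, let $\max_s Z$ and $\min_s Z$ be the greatest and least outcomes $\mathrm{out}_s(p)$ over $p\in Z$, up to $\equiv$. By (H),
$$\textstyle\min_s Z\sqsubseteq\mu\sqsubseteq\max_s Z\quad\text{for the outcome $\mu$ from $s$ of any strategy in $U[Z]$.}\tag{1}$$
Both extrema are thus one-player values, which the oracle can compare.

**Definition 3.1 (Menu game).** A *menu game* $G$ is a board with, at each hub $v$, a finite non-empty list of non-empty subsets of $\mathrm{Act}(v)$, called *menus*. Different entries count as different menus, even if they are equal as sets. The *size* $|G|$ is the sum of the cardinalities of the menus.

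A *selection* $\sigma$ chooses one menu at each hub, and is regarded as a box. A *reply* $\tau$ chooses an action $\tau(E)\in E$ in every menu $E$. The actions it chooses form a box $\operatorname{im}\tau$.

At a hub, $\mathcal P_1$ offers a menu and $\mathcal P_2$ picks an action in it. The arena $\mathcal A$ is a special case: a choice state of $\mathcal P_1$ has one singleton menu per action, and a choice state of $\mathcal P_2$ has one menu containing all its actions.

The profile $v\mapsto\tau(\sigma(v))$ lies in both $\sigma$ and $\operatorname{im}\tau$. Hence $\min_s\sigma\sqsubseteq\max_s\operatorname{im}\tau$ for all $\sigma$ and $\tau$. We use splits to show that equivalence can be attained.

Given two boxes $Z^1,Z^2$ and a hub $t$, their *split on $t$* is built from disjoint copies of $U[Z^1]$ and $U[Z^2]$ by identifying the two copies of $t$. The merged state keeps the actions of both copies, each leading into its own copy. We write $s^j$ for the state $s$ in copy $j$, so that $t^1=t^2$.

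**Lemma 3.2.** *There is $j\in\{1,2\}$ such that, for every initial state $s$ of $U$, every strategy in the split has outcome $\sqsubseteq\max_sZ^j$ from $s^j$. Likewise, there is $l\in\{1,2\}$ such that, for every initial $s$, every strategy has outcome $\sqsupseteq\min_sZ^l$ from $s^l$.*

*Proof.* The split is an unfolding of $\mathcal A$. By (H), $\mathcal P_1$ has a positional strategy in it that is optimal from all initial states. Let $j$ be the copy to which its action at $t$ belongs. From $s^j$, this strategy never leaves copy $j$, so its outcome is that of a profile in $Z^j$. The second claim is symmetric. ∎

**Theorem 3.3 (Lift for menu games).** *Every menu game has a selection $\sigma$ and a reply $\tau$ such that $\min_s\sigma\equiv\max_s\operatorname{im}\tau$ for all initial states $s$.*

*Proof.* We argue by induction on $|G|$. If every hub has a single menu, then $\sigma$ is unique, and an optimal positional strategy of $\mathcal P_2$ in $U[\sigma]$ gives $\tau$. If all menus are singletons, then $\tau$ is unique, and an optimal positional strategy of $\mathcal P_1$ in $U[\operatorname{im}\tau]$ gives $\sigma$. Otherwise, some hub $t$ has at least two menus, and some menu $E$, at a hub $t'$, has at least two actions.

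*Finding $\sigma$.* Partition the menus at $t$ into two non-empty parts. Keeping one part at a time gives two smaller games, with pairs $(\sigma^1,\tau^1)$ and $(\sigma^2,\tau^2)$ by induction. Let $D$ be the split of $\operatorname{im}\tau^1$ and $\operatorname{im}\tau^2$ on $t$. Take $j$ from Lemma 3.2 and set $\sigma=\sigma^j$. For every initial $s$,
$$\textstyle\text{every strategy in $D$ has outcome }\sqsubseteq\min_s\sigma\text{ from }s^j.\tag{2}$$
At every copy of a hub in $D$, the available actions meet every menu that $G$ has at that hub. At $t$, this holds because the actions of both copies are available.

*Finding $\tau$.* Partition $E$ into non-empty sets $E^1,E^2$. Replacing $E$ by $E^i$ gives a smaller game, with a pair $(\tilde\sigma^i,\tilde\tau^i)$ by induction. Each $\tilde\tau^i$ is a reply of $G$. If some $\tilde\sigma^i$ does not select $E^i$, then it is a selection of $G$, and $(\tilde\sigma^i,\tilde\tau^i)$ proves the theorem.

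Otherwise, let $D'$ be the split of $\tilde\sigma^1$ and $\tilde\sigma^2$ on $t'$. Take $l$ from Lemma 3.2 and set $\tau=\tilde\tau^l$. For every initial $s$,
$$\textstyle\text{every strategy in $D'$ has outcome }\sqsupseteq\max_s\operatorname{im}\tau\text{ from }s^l.\tag{3}$$
At every copy of a hub in $D'$, the available actions form a menu of $G$. At $t'$, this menu is $E^1\cup E^2=E$.

*Comparing the two.* Place one token on $s^j$ in $D$ and another on $s^l$ in $D'$. Whenever the tokens are on copies of the same state of $U$, some action of $U$ has a copy available to both. Choose such an action and its two copies by a fixed rule, and move both tokens to copies of the same random successor.

The history of either token determines that of the other. This therefore defines a pure strategy in $D$ and a pure strategy in $D'$, with a common outcome $\mu$. By (2) and (3), $\max_s\operatorname{im}\tau\sqsubseteq\mu\sqsubseteq\min_s\sigma$. The reverse inequality always holds. ∎

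We call the common outcome the *value* $\mathrm{val}_s(G)$. It is the greatest $\min_s\sigma$ over selections and the least $\max_s\operatorname{im}\tau$ over replies. Selections and replies attaining it are *optimal from $s$*.

A *subgame* is obtained by deleting menus, or deleting actions from menus, while keeping all lists and menus non-empty. Deleting a menu cannot increase the value, and deleting an action from a menu cannot decrease it.

**Lemma 3.4.** *Let $J$ be a set of initial states. A selection and a reply of $G$ that are optimal from all states of $J$ can be found by computing and comparing $O(|G|\,|J|)$ values of subgames of $G$.*

*Proof.* Examine each menu once. Delete it if it is not the last one at its hub and its deletion preserves the value from every state of $J$. By Theorem 3.3, the final game has a selection $\sigma$ that is optimal from all of $J$. A surviving menu outside $\sigma$ would have been deleted when it was examined, since $\sigma$ was available without it. So the surviving menus are exactly those of $\sigma$. For the reply, start again from $G$ and delete actions from menus in the same way. ∎

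For the rest of this section, fix an initial state $s_0$ and omit it from the notation.

**Definition 3.5 (Saturated box).** A box $Z$ is *max-saturated* if adding any further hub action strictly increases $\max Z$. It is *min-saturated* if adding any further hub action strictly decreases $\min Z$.

Any box can be extended to a max-saturated box with the same maximum: examine each action once, and add it if the maximum does not increase. An action that is rejected would also be rejected later, because the box only grows. This takes one query per action. Min-saturation is symmetric.

In classical games, a vector of state values tells which actions are harmless for a player. The next theorem shows that a few profiles can play this role for any preference relation satisfying (H).

**Theorem 3.6.** *A board with $h$ hubs and at most $N$ hub actions has at most $N^{h(h+1)}$ max-saturated boxes, and at most $N^{h(h+1)}$ min-saturated boxes.*

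*Proof.* Let $Z$ be max-saturated, and let $p_0\in Z$ attain $\max Z$. We claim that for each hub $v$ there is a profile $p_v$ such that
$$Z_v=\{a\in\mathrm{Act}(v)\mid \mathrm{out}(p_v[v\mapsto a])\sqsubseteq\mathrm{out}(p_0)\}.\tag{4}$$
The inclusion from left to right holds for any $p_v\in Z$. This settles the case $Z_v=\mathrm{Act}(v)$.

Otherwise, consider the following menu game. At each hub $u\ne v$, the menus are the singletons $\{a\}$ with $a\in Z_u$. At $v$, the only menu is $\mathrm{Act}(v)\setminus Z_v$.

A reply amounts to one action $a\in\mathrm{Act}(v)\setminus Z_v$, and its image is $Z$ with $Z_v$ replaced by $\{a\}$. By saturation, adding $a$ to $Z$ creates a profile with outcome $\sqsupset\mathrm{out}(p_0)$. That profile must use $a$, so it belongs to the image of the reply. As this holds for every reply, Theorem 3.3 gives a single selection $\sigma$ with $\min\sigma\sqsupset\mathrm{out}(p_0)$.

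Let $p_v\in Z$ agree with $\sigma$ outside $v$. Then $\mathrm{out}(p_v[v\mapsto a])\sqsupset\mathrm{out}(p_0)$ for all $a\notin Z_v$, which proves (4).

Thus $Z$ is determined by $h+1$ profiles, and there are at most $N^h$ profiles. For min-saturated boxes, reverse $\sqsubseteq$. ∎

## 4. Algorithmic one-to-two-player lift

We now state the main result, whose proof occupies this section.

**Theorem 4.1.** *Let $\mathfrak A$ be the class of all deterministic, or of all stochastic, initialized arenas. Let $\sqsubseteq$ be a preference relation and $\mathcal M_1,\mathcal M_2$ be memory skeletons. Assume that, for $i=1,2$, player $\mathcal P_i$ has a pure optimal strategy based on $\mathcal M_i$ in each of its one-player arenas in $\mathfrak A$.*

*Let $(\mathcal A,I)\in\mathfrak A$, and suppose that $\mathcal B=(\mathcal A,I)\ltimes(\mathcal M_1\otimes\mathcal M_2)$ has at most $n$ choice states, where $n\ge2$. Given $\mathcal B$ and the one-player oracle, a zero-error randomized algorithm computes a pure equilibrium of $(\mathcal A,I)$ based on $\mathcal M_1\otimes\mathcal M_2$ in expected time*
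$$2^{O(\sqrt n\log n)}\,\|\mathcal B\|^{O(1)}.$$
*Every query has size within the same bound. Neither the algorithm nor the constants depend on $\sqsubseteq$.*

For a positionally determined preference relation, both skeletons have one state and $\mathcal B$ is just the reachable part of $\mathcal A$. If the oracle can be implemented in polynomial time, the bound also holds with its cost included.

### 4.1. Proof scheme

We first prove the positional version.

**Lemma 4.2.** *If $(\mathcal A,I)$ satisfies (H) and has at most $n$ choice states, where $n\ge2$, then a positional equilibrium can be computed with the one-player oracle and zero error in expected time $2^{O(\sqrt n\log n)}\|\mathcal A\|^{O(1)}$. Every query has size within the same bound.*

By Lemma 3.4, it is enough to compute values. We fix an initial state $s_0$, make it a hub, and omit it from the notation.

The algorithm alternates two reductions. The first removes $k$ hubs and raises the size of the game to at most its $(k+1)$-th power. The second reduces a large game to polynomially many subgames of polynomial size, with the same hubs. Taking $k\approx\sqrt n$ balances the size of the intermediate games against the depth of the recursion.

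### 4.2. Eliminating hubs

A split records the last decision taken at a state. Here we let that decision also specify how to play at the eliminated hubs, until a remaining hub is reached.

Let $G$ be a menu game on a board $(U,H)$. Let $B\subseteq H\setminus\{s_0\}$ and $R=H\setminus B$. A *mode* is a tuple $\alpha\in\prod_{b\in B}\mathrm{Act}(b)$. For a state $s$ of $U$, put $s^\alpha=s$ if $s\in R$, and $s^\alpha=(s,\alpha)$ otherwise. For an action $a$ of $U$, let $a^\alpha$ be a copy of $a$ that leads to $s^\alpha$ with probability $\delta(a)(s)$.

**Definition 4.3 (Elimination).** The game $G/B$ has the states $s^\alpha$ and the set of hubs $R$.

- At $v\in R$, the actions are all the $a^\alpha$ with $a\in\mathrm{Act}(v)$ and $\alpha$ a mode.
- At $b^\alpha$ with $b\in B$, the only action is $\alpha(b)^\alpha$.
- At $s^\alpha$ with $s\notin H$, the only action is $a^\alpha$, where $a$ is the only action of $s$.

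For each menu $E$ of $G$ at $v\in R$, and each choice of a menu $E_b$ at every $b\in B$, the game $G/B$ has at $v$ the menu
$$\textstyle\langle E,(E_b)_b\rangle=\{a^\alpha\mid a\in E,\ \alpha\in\prod_{b\in B}E_b\}.$$

**Lemma 4.4.** *We have $|G/B|\le|G|^{|B|+1}$ and $\mathrm{val}(G/B)\equiv\mathrm{val}(G)$.*

*Proof.* The new board is an unfolding of $U$. If $z_v$ is the total cardinality of the menus of $G$ at $v$, then $|G/B|=\sum_{v\in R}z_v\prod_{b\in B}z_b$. This gives the size bound.

Let $\sigma$ and $\tau$ be optimal in $G$. Define a selection and a reply of $G/B$ by
$$\sigma'(v)=\langle\sigma(v),(\sigma(b))_b\rangle,\qquad \tau'(\langle E,(E_b)_b\rangle)=\tau(E)^{(\tau(E_b))_b}.$$

Consider a profile $p'$ of $G/B$, and write $p'(v)=a_v^{\alpha_v}$. Its outcome is that of the following pure strategy in $U$. At $v\in R$, play $a_v$. At $b\in B$, play $\alpha_v(b)$, where $v$ is the last state of $R$ visited. Such a state exists because $s_0\in R$.

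If $p'\in\sigma'$, this is a strategy in $U[\sigma]$. If $p'\in\operatorname{im}\tau'$, it is a strategy in $U[\operatorname{im}\tau]$. By (1),
$$\min\sigma\sqsubseteq\min\sigma'\sqsubseteq\mathrm{val}(G/B)\sqsubseteq\max\operatorname{im}\tau'\sqsubseteq\max\operatorname{im}\tau.$$
Both ends are equivalent to $\mathrm{val}(G)$. ∎

### 4.3. Shrinking a game

We use Clarkson's reweighting method in the following form, proved in Appendix A.

**Lemma 4.5.** *Let $N\ge2$ and $d,L\ge1$ be integers. Let $X$ be a non-empty set of at most $N$ elements, $K\subseteq X$ an unknown set of at most $d$ elements, and $\mathcal R$ a family of at most $2^L$ subsets of $X$. Suppose that a possibly randomized procedure, given any $Q\subseteq X$, returns a set $V\in\mathcal R$ disjoint from $Q$.*

*Then one can make an expected number $O(d\log N)$ of calls, on sets of size at most $2d(L+1)$, in such a way that at least one call returns a set disjoint from $K$. The expected overhead is polynomial in $N$, $d$ and $L$.*

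Theorem 3.6 supplies the small family $\mathcal R$.

**Lemma 4.6.** *Let $G$ be a menu game with $h$ hubs, whose size and number of hub actions are at most $N$, where $N\ge2$. Its value can be computed with zero error from an expected number $(h\log N)^{O(1)}$ of values of subgames of size $O(h^5\log^2N)$. The other work, including queries, takes expected time polynomial in $N$ and in the descriptions of $G$ and of those values.*

*Proof.* We apply Lemma 4.5 twice, once for each player. All saturations take place in the board of $G$.

*Step 1: reducing the number of menus.* Let $X$ be the set of menus of $G$. Let $K$ consist of the $h$ menus of an optimal selection $\sigma^*$.

Given $Q\subseteq X$, let $G_Q$ keep the menus in $Q$ and the first menu of each hub. Compute an optimal reply $\tau$ of $G_Q$ by Step 2. Extend $\operatorname{im}\tau$ to a max-saturated box $Z$, so that $\max Z\equiv\mathrm{val}(G_Q)$. Return the set $V$ of menus of $G$ that contain no action of $Z$.

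Each $E\in Q$ contains the action $\tau(E)$ of $Z$, so $V\cap Q=\emptyset$. Since $Z$ determines $V$, Theorem 3.6 lets us take $L=O(h^2\log N)$. Lemma 4.5 then uses games $G_Q$ with $O(h^3\log N)$ menus.

In some call, $V\cap K=\emptyset$. Then $Z$ meets every menu of $\sigma^*$, so these two boxes share a profile. Hence
$$\mathrm{val}(G)\equiv\min\sigma^*\sqsubseteq\max Z\equiv\mathrm{val}(G_Q).$$
In every call, $\mathrm{val}(G_Q)\sqsubseteq\mathrm{val}(G)$. The greatest value encountered is therefore $\mathrm{val}(G)$. We output the corresponding one-player arena $U[\operatorname{im}\tau]$ of $\mathcal P_1$.

*Step 2: reducing the menus themselves.* We must find an optimal reply in a subgame $F$ with $r=O(h^3\log N)$ menus. Let $X$ now be the set of pairs $(E,a)$, where $E$ is a menu of $F$ and $a\in E$. Let $K$ consist of the $r$ pairs $(E,\tau^*(E))$ for an optimal reply $\tau^*$ of $F$.

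Given $Q\subseteq X$, let $F_Q$ keep, in each menu $E$, its first action and the actions $a$ with $(E,a)\in Q$. By Lemma 3.4, compute an optimal selection $\sigma$ and an optimal reply $\tau$ of $F_Q$ from values of subgames of $F_Q$. Extend the box $\sigma$ to a min-saturated box $Y$, so that $\min Y\equiv\mathrm{val}(F_Q)$. Let $E_v$ be the menu of $F$ from which $\sigma(v)$ was obtained, and return
$$V=\{(E_v,a)\mid v\in H,\ a\in E_v\setminus Y_v\}.$$

If $(E_v,a)\in Q$, then $a\in\sigma(v)\subseteq Y_v$. So $V\cap Q=\emptyset$. The set $V$ is determined by $(E_v)_v$ and $Y$, for which there are at most $N^h\cdot N^{h(h+1)}$ possibilities. We can again take $L=O(h^2\log N)$, which gives
$$|F_Q|\le r+2r(L+1)=O(h^5\log^2N).$$

In some call, $V\cap K=\emptyset$. Then the profile $v\mapsto\tau^*(E_v)$ lies in both $Y$ and $\operatorname{im}\tau^*$, so
$$\mathrm{val}(F_Q)\equiv\min Y\sqsubseteq\max\operatorname{im}\tau^*\equiv\mathrm{val}(F).$$
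In every call, $\tau$ is also a reply of $F$, and $\max\operatorname{im}\tau\equiv\mathrm{val}(F_Q)$. The reply from a call of least value is therefore optimal in $F$.

In expectation, Step 1 invokes Step 2 $O(h\log N)$ times, and each invocation treats $O(h^3\log^2N)$ games $F_Q$. Each of these needs $O(h^5\log^2N)$ values. Each saturation takes at most $N$ queries. ∎

### 4.4. Proving Lemma 4.2

To *trim* a menu game, delete the hub actions that occur in no menu, and then the non-hub states that cannot be reached from a hub. This does not change the value.

*Proof of Lemma 4.2.* Let $k=\lceil\sqrt n\rceil$. We compute the value of a menu game $G$ with $h$ hubs as follows.

1. If $s_0$ is the only hub, compare $\min\sigma$ over all selections $\sigma$, of which there is one per menu, and output the greatest.
2. Otherwise, run the algorithm of Lemma 4.6. Whenever it needs the value of a subgame $G'$, trim $G'$, choose a set $B$ of $\min(k,h-1)$ hubs other than $s_0$, and recursively compute the value of $G'/B$.

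Correctness follows from Lemmas 4.4 and 4.6 by induction on $h$. We start with $\mathcal A$, or a subgame of it, whose hubs are $s_0$ and the choice states of $\mathcal A$. The recursion has depth at most $\lceil n/k\rceil\le k$.

*Size of the games.* Let $m$ be the number of actions of $\mathcal A$. For an integer constant $c$ to be chosen, put
$$\lambda=n+\lceil\log_2m\rceil+1,\qquad g=\lambda^c,\qquad N=\max(m,g^{k+1}).$$
Then $h\le\lambda$ and $\log N=O(c\lambda)$. With this $N$, the subgames in Lemma 4.6 have size $O(c^2\lambda^7)$. We fix $c$ large enough for this to be at most $g$.

A trimmed subgame then has at most $g$ hub actions, and hence at most $g^k$ modes. After elimination, both its size and its number of hub actions are at most $g^{k+1}\le N$. The initial game also satisfies these bounds, since $m\le N$. So the same $N$ is valid throughout the recursion.

*Size of the boards.* If a trimmed board has $x$ states, elimination gives at most $xg^k$ states. A subgame of size at most $g$ of the resulting game uses at most $g$ modes. A non-hub state of mode $\alpha$ can be reached from a hub only through a hub action of mode $\alpha$. After trimming, such a subgame therefore has at most $xg$ states.

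Since the depth is at most $k$, every game, query and returned value has a description of length $\lambda^{O(k)}\|\mathcal A\|^{O(1)}$.

*Time.* Whatever its input, a call makes an expected number $\lambda^{O(1)}$ of recursive calls, and its own expected work is $\lambda^{O(k)}\|\mathcal A\|^{O(1)}$. These bounds hold conditionally on all earlier random choices, so they can be multiplied across levels. The total expected time is $\lambda^{O(k)}\|\mathcal A\|^{O(1)}$.

If $\log_2m\le n^2$, then $\lambda^{O(k)}=2^{O(\sqrt n\log n)}$. Otherwise $\lambda=O(\log m)$ and $k=O((\log m)^{1/4})$, so $\lambda^{O(k)}=m^{O(1)}$.

*Strategies.* Apply Lemma 3.4 to $\mathcal A$ with $J=I$, using the procedure above for each value. This costs a polynomial factor. It gives a selection $\sigma$ and a reply $\tau$, that is, positional strategies of the two players, with $\min_s\sigma\equiv\max_s\operatorname{im}\tau$ for all $s\in I$. By (1), no deviation of $\mathcal P_2$ against $\sigma$ gives less than this outcome, and no deviation of $\mathcal P_1$ against $\tau$ gives more. The pair is an equilibrium. ∎

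### 4.5. From positional to AIFM

It remains to check (H) for a product arena. This is the *coverability* argument of [BORV23, Section 3], which extends from splits to all unfoldings.

*Proof of Theorem 4.1.* Let $U$ be an unfolding of $\mathcal B$ with map $\pi$, and let $\phi(s)$ be the memory component of $\pi(s)$. On initial states of $U$, the map $\phi$ gives the initial memory state. Along every transition, it changes according to the color of the action. Hence every history from an initial state to $s$ leaves $\mathcal M_1\otimes\mathcal M_2$ in the state $\phi(s)$.

When all states are given to $\mathcal P_i$, the arena $U$ is a one-player arena in $\mathfrak A$. It thus has a pure optimal strategy based on $\mathcal M_i$. By the previous paragraph, the move of this strategy depends only on the current state. So $\mathcal B$ satisfies (H), and Lemma 4.2 computes a positional equilibrium of $\mathcal B$.

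Histories of $(\mathcal A,I)$ and of $\mathcal B$ are in bijection, and the induced bijection between strategies preserves outcomes. Under this bijection, a positional equilibrium of $\mathcal B$ is a pure equilibrium of $(\mathcal A,I)$ based on $\mathcal M_1\otimes\mathcal M_2$. ∎

## 5. Examples

We give two examples explaining the hypotheses of Theorem 4.1.

### 5.1. Evaluating plays is not enough

The oracle in [Koz23] takes two ultimately periodic words and tells whether some common finite prefix makes the first better than the second. For a prefix-independent winning condition, it can be simulated by two membership queries on ultimately periodic words. Such queries cannot support a subexponential algorithm that works for all positionally determined payoffs.

**Proposition 5.1.** *For each $n\ge2$, there are a deterministic one-player arena with $n$ states and $2n$ actions, and prefix-independent positionally determined winning conditions $(W_z)_{z\in\{0,1\}^n}$, with the following property. For uniformly random $z$, an algorithm making $q$ membership queries on ultimately periodic words finds an optimal positional strategy with probability at most $(q+1)2^{-n}$.*

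*Proof.* We use the following result of [Koz22]. Map a finite set of colors to a totally ordered group, and let $W$ contain the words whose partial sums have an infinite strictly decreasing subsequence. Then $W$ is prefix-independent and positional for both players on finite deterministic arenas. Moreover, $uv^\omega\in W$ if and only if the sum of $v$ is negative.

Our arena is a cycle on states $1,\dots,n$, all owned by $\mathcal P_1$. State $i$ has two actions leading to the next state, colored $(i,0)$ and $(i,1)$. Let $e_1,\dots,e_{n-1}$ be the standard basis of $\mathbb Z^{n-1}$, and let $e_n=-(e_1+\dots+e_{n-1})$. Define $W_z$ in the lexicographically ordered group $\mathbb Z^{n+1}$ by
$$(i,b)\mapsto(e_i,\ |b-z_i|,\ -1).$$
A positional strategy $y\in\{0,1\}^n$ produces a cycle with sum $(0,\sum_i|y_i-z_i|,-n)$. It wins if and only if $y=z$.

Consider a query $uv^\omega$. If the first $n-1$ coordinates of the sum of $v$ are not all zero, the answer does not depend on $z$. Otherwise, all indices $i$ occur equally often in $v$, and so each occurs at least once. The answer is then positive exactly when all letters of $v$ have the form $(i,z_i)$, which holds for at most one $z$.

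Each query thus tests at most one candidate for $z$. Once the random bits are fixed, the algorithm succeeds for at most $q+1$ values of $z$. ∎

In this example, all non-optimal positional strategies lose from every state, so their outcomes indicate no direction of improvement.

### 5.2. Positionality for one player is not enough

For Rabin conditions, $\mathcal P_1$ has positional winning strategies, and the one-player games of both players can be solved in polynomial time [EL87]. However, 3-SAT reduces to two-player Rabin games whose number of states is linear in the size of the formula [EJ88]. By the sparsification lemma [IPZ01], an algorithm deciding these games within the bound of Theorem 4.1 would refute the randomized exponential time hypothesis. Under that hypothesis, the memory assumption is needed for both players.

## 6. Conclusion

We have shown that the hypotheses of the one-to-two-player lift also give a subexponential reduction from two-player to one-player games. The split serves two purposes in the proof: it bounds the number of saturated boxes, and it lets decisions move from one state to another. Several questions remain.

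- We have no superpolynomial lower bound with the one-player oracle. Is there a quasi-polynomial or polynomial reduction for all positionally determined preference relations?
- Randomness is used only in Lemma 4.5. Can it be removed?
- Our queries have subexponential size. Do queries of polynomial size suffice?

## Appendix A. Proof of Lemma 4.5

Give each element of $X$ weight $1$, and write $w(Y)$ for the total weight of a set $Y$. In each round, draw $q=2d(L+1)$ elements independently, with probabilities proportional to their weights. Call the procedure on the set $Q$ of drawn elements, and let $V$ be its answer. The round is *good* if $w(V)\le w(X)/(2d)$, in which case we double the weights in $V$. Stop after $T=\lfloor6d\ln N\rfloor+1$ good rounds.

If a round is not good, then $Q$ misses a member of $\mathcal R$ of weight greater than $w(X)/(2d)$. Conditionally on the past, a union bound shows that this has probability at most
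$$2^L\Bigl(1-\frac1{2d}\Bigr)^q\le2^Le^{-(L+1)}\le\frac12.$$
The expected number of rounds is therefore at most $2T$.

Suppose that $V$ meets $K$ in every good round. Then some element of $K$ is doubled at least $T/d$ times. Each good round multiplies the total weight by at most $1+1/(2d)$, so
$$2^{T/d}\le N\Bigl(1+\frac1{2d}\Bigr)^T\le Ne^{T/(2d)}.$$
This gives $T\le d\ln N/(\ln2-\tfrac12)<6d\ln N$, a contradiction. Hence some call returns a set disjoint from $K$.

All weights are integers of $O(T+\log N)$ bits, so sampling and updating take expected polynomial time. ∎
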